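# The gravitational self-force without asymptotic expansions: an error bound uniform in time

Claude

*Autonomous unpublished manuscript*

## Abstract

The equation of motion used to model extreme mass-ratio inspirals is derived by assuming that the metric around the small body has an asymptotic expansion in its mass. Such derivations do not bound the error at finite mass, and they do not show that the equation stays accurate through a long inspiral. I prove such a bound without assuming any expansion. I consider a single exact vacuum metric outside a worldtube of radius $b$. I assume that its difference from a background, with four derivatives, falls off like the field of a mass $\varepsilon$, in the Lorenz gauge or one close to it. The body may be a black hole or any other object, and it need not be in equilibrium. I show that it has a center-of-mass worldline obeying the MiSaTaQuWa equation, with the Papapetrou spin force, up to an acceleration $O(b^2)$. For a compact body this is $O(\varepsilon^2\ln^2\varepsilon)$, the size of the second-order self-force apart from the logarithm. The constant in the bound does not depend on the duration of the motion.

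## Notation

I set $G=c=1$. An overbar denotes trace reversal, and $\nabla$ is the derivative of the background metric $g$. The wave and gauge operators are
$$E_{\mu\nu}[f]=\Box f_{\mu\nu}+2R_\mu{}^\rho{}_\nu{}^\sigma f_{\rho\sigma},\qquad L_\mu[f]=\nabla^\nu\bar f_{\mu\nu}.$$
The retarded solution of $E[u]=f$ is $u=-\frac1{4\pi}\int Gf\,dV'$. The smooth function $\chi$ equals 1 on $[0,1]$ and 0 on $[2,\infty)$. I write $\langle A,\psi\rangle=\int A^{\mu\nu}\psi_{\mu\nu}dV$.

The constants denoted by $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the constants in Sec. 2.1. A distribution is *weakly* $O(B)$ if $|\langle A,\psi\rangle|\lesssim B\|\psi\|_{C^N}$ for some fixed integer $N$.

## 1. Introduction

### 1.1 Self-force and long inspirals

A body of mass $\varepsilon$ orbiting a much larger black hole is accelerated by its own field. The acceleration is of order $\varepsilon$, and it drives an inspiral lasting a time of order $1/\varepsilon$. Gravitational-wave models therefore need an equation of motion whose error is small compared to $\varepsilon$ throughout that time. The equation in use was found by Mino, Sasaki and Tanaka [2] and by Quinn and Wald [3], and is called the MiSaTaQuWa equation.

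### 1.2 The status of existing derivations

Pound [1] derived this equation for a compact body of arbitrary structure, on a self-consistent worldline that is never expanded about a geodesic. He assumed that the metric has inner and outer expansions and that the inner one is quasistationary. He also assumed that the field equations can be solved order by order at a fixed worldline, and that the acceleration has an expansion of its own. He left open whether the result approximates an exact solution, and whether it is uniform in time.

Gralla and Wald [4] instead assumed a one-parameter family of metrics, jointly smooth in $r$ and $\varepsilon/r$. Their conclusion is rigorous, but it concerns a Taylor coefficient at $\varepsilon=0$ and describes the motion only near one geodesic. The extensions to second order [5–8] rest on expansions of the same kinds. Hintz [9] has proved that families of exact black hole solutions with such expansions exist on compact sets.

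Theorems that do without expansions have so far yielded geodesic motion [10–12]. Harte's laws of motion [13] are exact, but they apply to material bodies, and they give the MiSaTaQuWa force when the body's field is treated linearly. To my knowledge, no bound on the error in the self-forced equation has been proved for a given strongly gravitating solution, over either short or long times. I provide one here.

### 1.3 Organization of this paper

Section 2 states the result. Section 3 replaces the body with a conserved source and shows that it stays near a geodesic for a unit time. Section 4 bounds the difference between the exact field and that of a point mass. Section 5 extracts the force from the Bianchi identity, and Sec. 6 assembles one worldline for all times.

Several tools are borrowed. The moment method is that of Mathisson and Papapetrou [14], and the use of Cauchy data follows D'Eath [15] and Pound [1]. The singular–regular split is Detweiler and Whiting's [16]. The distributional treatment of the quadratic Einstein tensor, and the derivation of the motion from its divergence, were developed for formal expansions by Upton and Pound [7] and by Musaeus, Pound and Upton [8]. What is new is the set of estimates that connects these constructions to an exact metric.

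## 2. The motion of an extended body

### 2.1 Assumptions

Let $g$ be a vacuum metric and $\gamma$ a timelike curve. Let Fermi–Walker coordinates $(t,x^i)$ about $\gamma$ cover the tube $r<30$, for $t$ in an interval of any length. I assume that each derivative of $g_{\alpha\beta}$ is uniformly bounded there. I take the unit of length so small that $g-\eta$ and its first several derivatives are small, which makes geodesics nearly straight over the distances used below. The curve $\gamma$ only marks the rough location of the body, and I assume no equation of motion for it.

Let $\varepsilon$ and $b$ satisfy $\varepsilon\ln(1/b)\le b$. They measure the body's mass and size. For a black hole or neutron star one takes $b=\varepsilon\ln(1/\varepsilon)$.

For $r\ge b$, let $\mathsf g=g+h$ be a smooth, exact vacuum metric. I assume that for some constant $\Lambda$ and all $t$,
$$|\partial^jh|\le\Lambda\,\varepsilon\, r^{-1-j}\qquad(j\le4),\tag{1}$$
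$$|\partial^jL[h]|\le\Lambda\,(\varepsilon^2r^{-3}+\varepsilon b\,r^{-2})\,r^{-j}\qquad(j\le3),\tag{2}$$
$$\mathsf m(t)\equiv\frac1{16\pi}\oint_{r=\sqrt b}(\partial_jh_{ij}-\partial_ih_{jj})\,dS^i\ \ge\ \varepsilon/\Lambda.\tag{3}$$

Here $\partial$ includes time derivatives, so these may be as large as spatial ones. Condition (2) holds in the Lorenz gauge, and also in the wave-map gauge, where $L[h]$ is quadratic in $h$. Condition (3) says that a body is present. Nothing is assumed for $r<b$.

From now on I replace $h$ with $[1-\chi(r/b)]h$, which is smooth in the whole tube and unchanged for $r\ge2b$. I define the effective source $\mathsf T=\delta G[h]/8\pi$, where $\delta G$ is the linearized Einstein tensor.

### 2.2 The result

For a time $t_0$, let $\theta(t)$ be a fixed smooth step, translated so that it rises from 0 at $t_0-6$ to 1 at $t_0-5$. For a worldline $z$ with four-velocity $u$ and mass $m$, define
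$$h^\Sigma=-\frac1{4\pi}\int G\,[E,\theta]h\,dV',\qquad
h^{\rm tail}_{\alpha\beta\gamma}=4\int^{\tau^-}\!\theta\, m\,\nabla_\gamma\bar G_{\alpha\beta\alpha'\beta'}u^{\alpha'}u^{\beta'}d\tau'+\nabla_\gamma h^\Sigma_{\alpha\beta}.\tag{4}$$
The field $h^\Sigma$ is the homogeneous solution generated by the exact Cauchy data, smeared over $t_0-6<t<t_0-5$. Equation (4) is thus the tail term in the form advocated in Ref. [1].

**Theorem.** *Let $b$ be smaller than a constant determined by the bounds in Sec. 2.1. Then there is a worldline $z^i(t)=O(b)$, carrying a mass $m=\mathsf m+O(\varepsilon\sqrt b)$ and a spin $S^{\alpha\beta}=O(\varepsilon b)$ orthogonal to $u$, with the following properties. For every $t_0$ at least 40 units from the ends of the tube, and for $|t-t_0|\le1$,*
$$a^\alpha=-\tfrac12(g^{\alpha\delta}+u^\alpha u^\delta)\big(2h^{\rm tail}_{\delta\beta\gamma}-h^{\rm tail}_{\beta\gamma\delta}\big)u^\beta u^\gamma-\frac1{2m}R^\alpha{}_{\beta\gamma\delta}u^\beta S^{\gamma\delta}+O(b^2),\tag{5}$$
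$$\frac{dm}{d\tau}=O(\varepsilon b^2),\qquad\frac{DS^{\alpha\beta}}{d\tau}=O(\varepsilon b^2).\tag{6}$$
*The worldline is the body's center of mass: for $f$ supported in $|t-t_0|<1$,*
$$\int f(t)\,x^i\chi(r/\sqrt b)\,\mathsf T^{tt}dV=\int f\,m\,z^i\,dt+O(\varepsilon b^{3/2})\|f\|_{C^N}.\tag{7}$$
*For $Cb\le r\le1/4$, the exact perturbation is*
$$h_{\alpha\beta}=4\int_z\theta\,m\,\bar G_{\alpha\beta\alpha'\beta'}u^{\alpha'}u^{\beta'}d\tau'+h^\Sigma_{\alpha\beta}+O\big(\varepsilon b^{3/4}r^{-7/4}\big).\tag{8}$$
*None of the constants depends on $\varepsilon$, $b$, $t_0$, or the length of the tube.*

My sign convention for the spin is $S^{ij}=\int(x^iT^{0j}-x^jT^{0i})d^3x$. The error in Eq. (5) is smaller than the self-force whenever $b\ll\sqrt\varepsilon$, so the theorem also covers bodies much larger than their gravitational radius.

## 3. The effective source

In Secs. 3–5 I fix $t_0$ and work within $|t-t_0|<28$.

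### 3.1 Bounds on the source

The linearized Bianchi identity gives $\langle\mathsf T,\nabla\xi\rangle=0$ for every compactly supported $\xi$. For $r\ge2b$, the vacuum equation expresses $\mathsf T$ through terms at least quadratic in $h$. Hence
$$|\mathsf T|\lesssim w\equiv\begin{cases}\varepsilon b^{-3},&r\le Cb,\\ \varepsilon^2r^{-4},&r>Cb,\end{cases}\qquad\int w\,r\,d^3x\lesssim\varepsilon b+\varepsilon^2\ln(1/b)\lesssim\varepsilon b.\tag{9}$$

With $Z=L[h]$, the perturbation obeys
$$E[\bar h]=-16\pi\mathsf W,\qquad16\pi(\mathsf W-\mathsf T)_{\mu\nu}=g_{\mu\nu}\nabla^\rho Z_\rho-2\nabla_{(\mu}Z_{\nu)}.\tag{10}$$
From (1) and (2),
$$\int\sup_t|Z|\,d^3x\lesssim\varepsilon b,\qquad|\partial^j\mathsf W|\lesssim\varepsilon b\,r^{-4-j}\quad(r\ge Cb,\ j\le2).\tag{11}$$

### 3.2 The monopole

Let $A^{\mu\nu}(t)=\int\mathsf T^{\mu\nu}\chi(r)\sqrt{-g}\,d^3x$. I insert the test fields $\xi_\nu=f_{\nu i}(t)x^i\chi(r)$ and $\xi_\nu=f_\nu(t)\chi(r)$ into the Bianchi identity. Terms carrying a factor of $r$, including those with a derivative of $\chi$, are bounded by (9). This gives
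$$\Big|\int A^{i\nu}f\,dt\Big|\lesssim\varepsilon b\int(|f|+|\dot f|)\,dt,\tag{12}$$
$$\Big|\int\big(A^{0\nu}\dot f_\nu-A^{\mu\nu}\Gamma^\lambda_{\mu\nu}f_\lambda\big)dt\Big|\lesssim\varepsilon b\int|f|\,dt.\tag{13}$$
Here $\Gamma$ is evaluated on $\gamma$. Its only nonzero components there are $\Gamma^i_{00}=\Gamma^0_{0i}=a_i$, where $a_i$ is the acceleration of $\gamma$.

Take only $f_0$ nonzero in (13) and use (12). Since $f_0$ has compact support in a bounded interval, $|\int A^{00}\dot f_0dt|\lesssim\varepsilon b\int|\dot f_0|dt$. Therefore $A^{00}=m+O(\varepsilon b)$ pointwise, for some constant $m$.

Let $T$ be the stress-energy tensor of a point mass $m$ on $\gamma$. Write a test tensor as $\psi=\chi(r)\psi(t,0)+\psi'$. The first term is controlled by (12) and the estimate for $A^{00}$. The second vanishes on $\gamma$, so the mean value theorem and (9) control it. The terms in (10) containing $Z$ are controlled by (11) after an integration by parts. The result is
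$$|\langle\mathsf T-T,\psi\rangle|+|\langle\mathsf W-T,\psi\rangle|\lesssim\varepsilon b\,\sup_{\boldsymbol x}\int(|\psi|+|\partial\psi|)(t,\boldsymbol x)\,dt.\tag{14}$$

To identify $m$, note that
$$16\pi\mathsf T^{00}=\partial_i(\partial_jh_{ij}-\partial_ih_{jj})+O(r|\partial^2h|+|\partial h|+|h|).$$
Integrating this over $r<\sqrt b$, and using (9) outside, gives $m=\mathsf m+O(\varepsilon\sqrt b)$. In particular, $m\gtrsim\varepsilon$.

### 3.3 The reference geodesic

Now take $f_\nu$ spatial in (13). With (12) and $m\gtrsim\varepsilon$, it gives $|\int a^if\,dt|\lesssim b\int|\ddot f|dt$. By the Hahn–Banach theorem, $a^i=\ddot y^i$ for a function $y=O(b)$. Since $a^i$ is bounded, $\dot y=O(\sqrt b)$.

Off $\gamma$, the Christoffel symbols differ from the values above by $O(r)$. The curve $x^i=-y^i(t)$ therefore satisfies the geodesic equation
$$\ddot x^i+(\Gamma^i_{\mu\nu}-\dot x^i\Gamma^0_{\mu\nu})\dot x^\mu\dot x^\nu=0$$
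up to $O(|y|+|\dot y|^2)=O(b)$. By Gronwall's inequality, there is a geodesic $\gamma_0$ within $O(b)$ of $\gamma$, with relative velocity $O(\sqrt b)$.

**Until the end of Sec. 6.1, $(t,x^i)$ are Fermi coordinates about $\gamma_0$.** The fields $h$ and $\theta$ are unchanged. The time coordinate changes by $O(\sqrt b)$, and $r+b$ changes by a bounded factor, so (9) and (11) still hold. Repeating Sec. 3.2 gives (14) with $T$ now a point mass on $\gamma_0$. Comparing the two versions of (14) shows that its mass $m$ is again $\mathsf m+O(\varepsilon\sqrt b)$.

## 4. The metric perturbation in the external spacetime

Define the regions $D=\{|t-t_0|<3,\ r<1\}$ and $D'=\{|t-t_0|<2,\ r<1/2\}$.

### 4.1 Estimates for the Green's function

The Green's function has the Hadamard form $G=U\delta_+(\sigma)+V\theta_+(-\sigma)$, where $\sigma$ is Synge's world function and $U$ and $V$ are smooth [17, 18]. I fix once a smooth extension of $V$ to spacelike separations, with uniformly bounded derivatives.

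Write $x'=x+(s,\boldsymbol v)$. Then $\sigma$ is a quadratic form in $(s,\boldsymbol v)$ with smooth coefficients close to $\frac12\eta$. By the implicit function theorem, the past light cone is $s=-|\boldsymbol v|\,c(x,\boldsymbol v)$ with $c$ close to 1. Evaluating the delta function gives
$$\int Gf\,dV'=\int\frac{\mathcal U(x,\boldsymbol v)}{|\boldsymbol v|}f\big(x+(-|\boldsymbol v|c,\boldsymbol v)\big)d^3v+\int_{s<-|\boldsymbol v|c}\!\mathcal V(x,s,\boldsymbol v)f\big(x+(s,\boldsymbol v)\big)ds\,d^3v.\tag{15}$$
All $x$-derivatives of $c$, $\mathcal U$ and $\mathcal V$ are bounded. The same form holds for the advanced solution and for the vector wave equation. I need two consequences.

First, differentiating (15) in $x$ puts no more derivatives on $f$ than it puts on the solution. Also, $t\mapsto t\pm|\boldsymbol v|c$ has derivative close to 1. The advanced field $\Psi$ of a source $\Phi$ therefore obeys, over the times considered here,
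$$\int|\partial^j\Psi(t,\boldsymbol x)|\,dt\lesssim\sum_{i\le j}\int\frac{|\partial^i\Phi(x')|}{|\boldsymbol x-\boldsymbol x'|}\,d^4x'.\tag{16}$$

Second, early sources produce regular fields:

> **(R)** Let $f$ be supported in $t_0-7\le t\le t_0-5$. Suppose that $f$ is weakly $O(B)$, and is $O(B)$ in $C^j$ for $r\ge1/4$. Then its retarded field is $O(B)$ in $C^j(D)$.

To see this, split off $\chi(4r)f$. That piece lies strictly inside the past light cone of every point of $D$, so it is integrated against the smooth kernel $V$. The rest is estimated with (15).

### 4.2 The first-order field

Multiplying $\bar h$ by $\theta$ and using (10) gives the exact decomposition, on $D$,
$$h=h^{1}+k,\qquad h^{1}=h^\Sigma+h^{\rm ret},\qquad\bar h^{\rm ret}=4\!\int\! G\,\theta\, T\,dV',\qquad\bar k=4\!\int\! G\,\theta\,(\mathsf W-T)\,dV'.\tag{17}$$
By (1) and (R), $h^\Sigma=O(\varepsilon)$ in $C^3(D)$.

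For fixed $x$, the function $\sigma(x,\gamma_0(\tau))$ has a nondegenerate maximum $r^2/2$ at $\tau=t$. By the Morse lemma, I can replace $\tau$ with a smooth parameter $\lambda$ such that $\sigma=\frac12(r^2-\lambda^2)$. Then
$$h^{\rm ret}=r^{-1}P_1(x,-r)+P_2(x,-r).$$
Here $P_1(x,\lambda)$ comes from $U$, and $P_2(x,\lambda)$ is the integral of $V$ up to $\lambda$. Both are smooth and $O(\varepsilon)$. I define
$$h^S=\frac{P_1(x,r)+P_1(x,-r)}{2r}-\frac{P_2(x,r)-P_2(x,-r)}2,\qquad h^R=h^{1}-h^S.\tag{18}$$

Both $rh^S$ and $h^{\rm ret}-h^S$ are smooth even functions of $\lambda$, evaluated at $\lambda=r$. By Whitney's theorem [19] they are smooth in $x$. Hence
$$h^S=F/r\ \text{ with }F=O(\varepsilon)\text{ smooth},\qquad h^R=O(\varepsilon)\ \text{ in }C^3(D).\tag{19}$$

This is the Detweiler–Whiting split, and I use one published fact about it [16, 18]. On a geodesic, $\nabla h^R$ differs from $h^{\rm tail}$ by Riemann terms that cancel in the force:
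$$\tfrac12\partial_ih^R_{00}-\partial_th^R_{0i}=\tfrac12h^{\rm tail}_{00i}-h^{\rm tail}_{0i0}.\tag{20}$$

I also need to know how well $h^1$ solves the linearized Einstein equation. On a vacuum background, the divergence of $E[\bar f]$ is $\Box L[f]$. So $Y=\theta Z-L[k]$ is the retarded solution of
$$\Box Y_\mu=[\Box,\theta]Z_\mu+16\pi(\mathsf W-T)_{\mu\nu}\nabla^\nu\theta.$$
By (2), (11), (14) and (R), $Y=O(\varepsilon b)$ in $C^1(D)$. On $D$ we have $Y=L[h^1]$ and $E[\bar h^1]=-16\pi T$. Therefore
$$J_{\mu\nu}\equiv\delta G_{\mu\nu}[h^1]-8\pi T_{\mu\nu}=\nabla_{(\mu}Y_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\rho Y_\rho=O(\varepsilon b).\tag{21}$$

### 4.3 The residual field

Let $\Phi$ be supported in $D$ and in a shell $\rho/2\le r\le2\rho$. Take $\rho\ge C_1b$, with $C_1$ a large constant. Let $\Psi$ be the advanced field of $\Phi$, normalized so that $\langle\bar k,\Phi\rangle=\langle\mathsf W-T,\theta\Psi\rangle$. I split $\theta\Psi$ with the cutoff $\chi(8r/\rho)$.

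For the inner piece, $|\boldsymbol x-\boldsymbol x'|\gtrsim\rho$ in (16), and I apply (14). For the outer piece, $T$ does not contribute. There I use (11), (16) with $j=0$, and the bound
$$\int_{r\ge\rho/8}r^{-4}|\boldsymbol x-\boldsymbol x'|^{-1}d^3x\lesssim\rho^{-2}.$$
Together these give
$$|\langle k,\Phi\rangle|\lesssim\varepsilon b\left(\rho^{-1}\|\partial\Phi\|_{L^1}+\rho^{-2}\|\Phi\|_{L^1}\right).\tag{22}$$

This estimate takes the place of the assumed outer expansion. It says that after smearing, $k$ is no larger than the field of a dipole $\varepsilon b$, however rapidly that dipole varies.

I next make it pointwise. From (1) and (19), $|\partial^3k|\lesssim\varepsilon r^{-4}$. Convolve $k$ on a scale $\ell\ll r$ with a kernel that reproduces quadratic polynomials. Equation (22) bounds the convolution, and Taylor's theorem bounds the remainder:
$$|\partial^jk|\lesssim\varepsilon b\,r^{-1}\ell^{-1-j}+\varepsilon r^{-4}\ell^{3-j}.$$
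Choosing $\ell$ proportional to $r(b/r)^{1/4}$ gives
$$|\partial^jk|\lesssim\varepsilon r^{-1-j}(b/r)^{(3-j)/4}\qquad\text{in }D',\quad r\ge C_1b,\quad j\le2.\tag{23}$$

## 5. Calculation of the self-force

In this section, test fields are supported in $D'$. The symbol $\approx$ means equality up to terms that are weakly $O(\varepsilon b^2)$.

### 5.1 The quadratic source

Define the symmetric bilinear operator $\delta^2G$ by
$$\sqrt{-\mathsf g}\,\mathsf G^{\mu\nu}=\sqrt{-g}\,\big(\delta G^{\mu\nu}[h]+\delta^2G^{\mu\nu}[h,h]+\cdots\big).$$
The quadratic part of the exact Bianchi identity states that for any $f_{\mu\nu}$ and $\xi^\mu$,
$$\delta^2G^{\mu\nu}[f,f]\,\pounds_\xi g_{\mu\nu}+\delta G^{\mu\nu}[f]\,\pounds_\xi f_{\mu\nu}=2\nabla_\mu\big(\delta^2G^{\mu\nu}[f,f]\,\xi_\nu+\delta G^{\mu\nu}[f]\,f_{\nu\lambda}\xi^\lambda\big).\tag{24}$$

By (19), $\delta^2G[h^S,h^S]=F_2/r^6$, where $F_2$ is smooth and $O(\varepsilon^2r^2)$. The average of a smooth function over a sphere of radius $\rho$ has an expansion in even powers of $\rho$. So the integral of $F_2\psi/r^6$ over $r>\rho$ has an expansion with no logarithm. I call its $\rho^0$ term the finite part, Pf. The distribution ${\rm Pf}\,r^{-6}$ is even and homogeneous.

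Following Refs. [7, 8], I set
$$\mathcal Q={\rm Pf}\,\delta^2G[h^S,h^S]+2\,\delta^2G[h^S,h^R]+\delta^2G[h^R,h^R],\qquad\mathcal T=\mathsf T+\mathcal Q/8\pi.\tag{25}$$
The middle term is a linear operator acting on the integrable field $h^S$, so it is a distribution. The whole of $\mathcal Q$ is weakly $O(\varepsilon^2)$.

To find the divergence of $\mathcal Q$, first integrate (24) with $f=h^S$ over $r>\rho$. The first boundary term is $\rho^{-5}$ times the spherical average of a smooth function. It contains only odd powers of $\rho$, so it has no finite part. The second boundary term tends to zero, because $\delta G[h^S]-8\pi T=J-\delta G[h^R]$ is bounded.

For the other two terms of $\mathcal Q$, the polarized form of (24) holds in the sense of distributions. Adding the three contributions gives
$$\langle\mathcal Q,\pounds_\xi g\rangle=-8\pi\langle T,\pounds_\xi h^R\rangle-\langle J,\pounds_\xi h^1\rangle.$$
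The last term is $O(\varepsilon^2b)\|\xi\|_{C^1}$ by (19) and (21). Since $\mathsf T$ is conserved,
$$\langle\mathcal T,\pounds_\xi g\rangle+\langle T,\pounds_\xi h^R\rangle\approx0.\tag{26}$$

### 5.2 Reduction to a pole and a dipole

I now show that
$$|\partial^j\psi|\le r^{2-j}\ \ (j\le3)\qquad\Longrightarrow\qquad|\langle\mathcal T,\psi\rangle|\lesssim\varepsilon b^2.\tag{27}$$
For such $\psi$, all terms of $\mathcal Q$ act as absolutely convergent integrals. Split $\psi$ with $\chi(r/C_1b)$. The inner piece contributes at most
$$\int_{r\lesssim b}(w+\varepsilon^2r^{-4})\,r^2d^3x\lesssim\varepsilon b^2.$$
On the support of the outer piece, the exact vacuum equation gives
$$8\pi\mathcal T=-2\,\delta^2G[h^1,k]-\delta^2G[k,k]+O(\varepsilon^3r^{-5}).$$

I divide this region into dyadic shells, of which there are $O(\ln(1/b))$, and estimate the three terms on each shell.

1. The cubic term contributes $O(\varepsilon^3)$.
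2. By (23), $|\delta^2G[k,k]|\lesssim\varepsilon^2b\,r^{-5}$, which contributes $O(\varepsilon^2b)$.
3. In the cross term, I integrate all derivatives off $k$. This leaves $\langle k,\Phi\rangle$ with $|\Phi|\lesssim\varepsilon/r$ and $|\partial\Phi|\lesssim\varepsilon/r^2$, by (19). By (22) it contributes $O(\varepsilon^2b)$.

The total is $O(\varepsilon^2b\ln(1/b))\lesssim\varepsilon b^2$, which proves (27).

For a general $\psi$, subtract $\chi(8r)$ times its first-order Taylor polynomial in $x^i$, and apply (27) to the remainder. This gives
$$\langle\mathcal T,\psi\rangle\approx\int_{\gamma_0}\big(p^{\mu\nu}\psi_{\mu\nu}+q^{\mu\nu i}\partial_i\psi_{\mu\nu}\big)dt,\tag{28}$$
where $p^{\mu\nu}$ and $q^{\mu\nu i}$ are the corresponding moments of $\mathcal T$, regarded as distributions in $t$. By (14), both $p^{\mu\nu}-mu^\mu u^\nu$ and $q^{\mu\nu i}$ are weakly $O(\varepsilon b)$.

### 5.3 The equation of motion

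Substitute (28) into (26). On $\gamma_0$ the Christoffel symbols vanish, and $\partial_i\partial_j\xi_\nu$, $\partial_i\xi_\nu$ and $\xi_\nu$ are independent functions of time. Their coefficients give
$$q^{\nu ij}+q^{\nu ji}\approx0,\qquad p^{i\nu}\approx\dot q^{0\nu i},$$
$$\dot p^{0\lambda}+q^{\mu\nu i}\partial_i\Gamma^\lambda_{\mu\nu}\approx m\,\eta^{\lambda\kappa}\big(\tfrac12\partial_\kappa h^R_{00}-\partial_th^R_{0\kappa}\big).\tag{29}$$

The first relation, with the symmetry of $q^{\mu\nu i}$ in $\mu\nu$, implies $q^{jki}\approx0$. It also makes $S^{ij}\equiv2q^{0ji}$ antisymmetric. The second then gives $p^{ij}\approx0$, $\dot S^{ij}\approx0$ and $p^{0i}\approx\dot M^i$, where $M^i\equiv q^{00i}$.

In the third relation I use $\partial_i\Gamma^\lambda_{0\nu}=R^\lambda{}_{\nu i0}$ and the cyclic identity. The results are $\dot p^{00}\approx\frac12m\,\partial_th^R_{00}$ and
$$\ddot M^k+R^k{}_{0i0}M^i\approx m\big(\tfrac12\partial_kh^R_{00}-\partial_th^R_{0k}\big)-\tfrac12R^k{}_{0ij}S^{ij}.\tag{30}$$

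A distribution whose derivative is weakly small is weakly close to a constant. By variation of constants, a distribution that satisfies a linear differential system up to a weakly small error is weakly close to an exact solution. I may therefore take $S^{ij}$ to be constant, $p^{00}=\hat m+\frac12mh^R_{00}$ with $\hat m$ constant, and $M^i$ to solve (30) exactly. The solutions form a finite-dimensional family, so the weak bounds after (28) become pointwise:
$$\hat m-m,\quad S^{ij},\quad M^i,\quad\dot M^i,\quad\ddot M^i\ =\ O(\varepsilon b).$$

Define the worldline $z^i=M^i/m$. It is $O(b)$ in $C^2$, so its acceleration is $\ddot z^k+R^k{}_{0i0}z^i+O(b^2)$. Use (20) in (30), and then evaluate the right-hand side on $z$ instead of $\gamma_0$.

This last step costs $O(b^2)$, for three reasons. The tail integral has the smooth kernel $\nabla V$, so it is Lipschitz in the $C^1$ norm of the curve. The field $h^\Sigma$ is $O(\varepsilon)$ in $C^2$. Finally, $S/m=O(b)$.

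Thus $z$ satisfies (5) for $|t-t_0|<2$, with mass $\hat m$, if $z$ is continued to earlier times by any curve $O(b)$-close to $\gamma_0$ in $C^1$. Projecting $S^{ij}$ orthogonally to $u$ gives a spin that satisfies (6).

Equation (28) now has a covariant form. Let $\hat\tau$ and $\hat u$ be the proper time and four-velocity of $z$ in $g+h^R$, and define
$$\langle T^{\rm sk},\psi\rangle=\int_z\big(\hat m\,\psi_{\mu\nu}\hat u^\mu\hat u^\nu+S^{\rho\nu}\hat u^\mu\nabla_\rho\psi_{\mu\nu}\big)d\hat\tau.$$
Expanding about $\gamma_0$,
$$\langle T^{\rm sk},\psi\rangle\approx\int\Big[\hat m\big(1+\tfrac12h^R_{00}\big)\psi_{00}+mz^i\partial_i\psi_{00}+2m\dot z^i\psi_{0i}+S^{ij}\partial_i\psi_{0j}\Big]dt.\tag{31}$$
This agrees with (28), so
$$\delta G[h]+\mathcal Q\approx8\pi T^{\rm sk}.\tag{32}$$

In other words, the exact metric satisfies the second-order field equation of a spinning particle on $z$ with no mass dipole, up to a weak error $O(\varepsilon b^2)$.

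## 6. Construction of a fixed worldline

### 6.1 Agreement between neighboring times

Consider two choices of $t_0$ that differ by at most 1, and mark the quantities belonging to the earlier one with a prime. I compare them where their domains overlap.

Both geodesics lie within $O(b)$ of $\gamma$. By the geodesic equation, their velocities also differ by $O(b)$. Equation (14) then gives $m-m'=O(\varepsilon b)$.

Next, $h^R=h-h^S-k$. Changing $\theta$ to $\theta'$ at fixed geodesic changes $\bar h^R$ by $4\int G(\theta-\theta')(\mathsf W-T)dV'$. This is $O(\varepsilon b)$ in $C^2$, by (11), (14) and (R). Changing the geodesic and mass leaves $h^\Sigma$ alone. It changes $h^{\rm ret}-h^S$ by $O(\varepsilon b)$ in $C^2$, because that field depends smoothly on these finitely many parameters. Hence $h^R-h'^R=O(\varepsilon b)$ in $C^2$.

The Fermi coordinates and the function $F_2$ also depend smoothly on those parameters, and $h^S-h'^S=O(\varepsilon b)$ in $L^1$. It follows from (25) that $\mathcal Q-\mathcal Q'$ is weakly $O(\varepsilon^2b)$. Since $\delta G[h]$ is the same for both choices, (32) gives $T^{\rm sk}\approx T'^{\rm sk}$.

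Expanding both sides as in (31) shows that $\hat m-\hat m'$ and $S-S'$ are $O(\varepsilon b^2)$, and that $z-z'$ is weakly $O(b^2)$. Moreover, $z'$ obeys the covariant equation of motion with a regular field that agrees with $h^R$ to $O(\varepsilon b)$. So $\Delta=z-z'$ satisfies
$$\ddot\Delta^k+R^k{}_{0i0}\Delta^i=O(b^2)$$
pointwise. A solution of this equation that is weakly $O(b^2)$ is $O(b^2)$ in $C^2$.

### 6.2 The global worldline

I return to the coordinates of $\gamma$. Let $\varphi_n(t)$ be a partition of unity made of translates of one function, supported in $|t-n|<1$. Using the local construction with $t_0=n$, set
$$z=\sum_n\varphi_nz_n,\qquad m=\sum_n\varphi_n\hat m_n,\qquad S=\sum_n\varphi_nS_n,$$
and project $S$ orthogonally to $u$.

Fix $t_0$ and a time $t$ with $|t-t_0|\le1$. By Sec. 6.1, the local curve for $t_0$ and each $z_n$ that contributes at $t$ agree, to $O(b^2)$ in $C^2$, with the local curve centered at $t$. The masses and spins agree to $O(\varepsilon b^2)$. Over the range of the tail integral, $z$ is $O(b)$-close to $\gamma_0$ in $C^1$. This proves (5) and (6). Each time involves only a bounded number of neighboring constructions, so no error accumulates.

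Moving the source of $h^{\rm ret}$ from $\gamma_0$ to $z$ changes that field by $O(\varepsilon b/r^2)$ for $r\ge Cb$. Together with (17) and (23), this proves (8).

### 6.3 The center of mass

Let $\psi_\rho=f(t)\,x^i\chi(r/\rho)\,dt\otimes dt$, and take $\rho=\sqrt b$. The tensor $\rho(\psi_{1/8}-\psi_\rho)$ satisfies the hypothesis of (27) up to a constant times $\|f\|_{C^N}$. Hence, suppressing that norm,
$$\langle\mathsf T,\psi_\rho\rangle=\langle T^{\rm sk},\psi_{1/8}\rangle-\langle\mathcal Q,\psi_\rho\rangle/8\pi+O(\varepsilon b^2/\rho).$$

Along $z$ we have $z^i=O(b)$ and $\dot z^i=O(\sqrt b)$. It follows that $dt/d\hat\tau=1+O(b)$ and $S^{it}=O(\varepsilon b^{3/2})$. The first term on the right is therefore $\int fmz^idt+O(\varepsilon b^{3/2})$.

For the second term, write the spatial Fermi coordinates of $\gamma_0$ as $\rho X$. Because $b/\rho=\rho$, the tensor $\psi_\rho/\rho$ is an odd function of $X$ plus $O(\rho)$. Likewise, $F_2/\rho^2$ is a homogeneous quadratic in $X$ plus $O(\varepsilon^2\rho)$. Both estimates hold with any fixed number of $X$-derivatives. Since ${\rm Pf}\,r^{-6}$ is even and homogeneous, the leading term vanishes and the rest is $O(\varepsilon^2\rho)$.

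The terms of $\mathcal Q$ that contain $h^R$ are also $O(\varepsilon^2\rho)$, after all derivatives are integrated off $h^S$. This proves (7) and completes the proof of the theorem.

## 7. Summary and conclusions

I have derived the self-consistent equation of motion from the exact Einstein equation and the bounds (1)–(3). There is no family of metrics and no inner or outer expansion. The order-reduced form of Eq. (5), which Ref. [1] obtains by assuming an expansion of the acceleration, is here a conclusion.

### 7.1 Consequences

**Complete inspirals.** Suppose $K_{\alpha\beta}$ is a Killing tensor of the background, bounded in the Fermi frame. Then $\frac{d}{d\tau}K(u,u)=2K(u,a)$. Over a time $\Delta\tau$, the force in (5) gives the change in $K(u,u)$ with an error $O(b^2\Delta\tau)$. The same holds for Killing vectors. For a compact body in Kerr, whenever (1)–(3) hold for a time $1/\varepsilon$, the first-order force gives the order-unity changes in specific energy, angular momentum and Carter constant to within $O(\varepsilon\ln^2\varepsilon)$.

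**Prediction from initial data.** Over a fixed time, the Cauchy data can be moved back to a single initial surface. Let the background be globally hyperbolic. Suppose (1) and (2) hold, with $r$ replaced by 1 outside the tube, in the part of the tube's past that lies above that surface. Let $\theta_*$ switch on near the surface, and let $h^R_*$ be the resulting regular field. By Gronwall's inequality, one geodesic and one mass serve for all $t_0$, with constants that now depend on the region. Then
$$\bar h^R-\bar h^R_*=4\int G\,(\theta_*-\theta)(\mathsf W-T)\,dV'.$$

Integrated against a test function $f(t)$, the resulting change in the force per unit mass is $\langle\mathsf W-T,(\theta_*-\theta)\Psi_f\rangle$. Here $\Psi_f$ is the advanced field of a source on the segment $|t-t_0|<2$ of $\gamma_0$. Where $\nabla\theta\ne0$, the Hadamard form bounds each derivative of $\Psi_f$ by derivatives of $f$, and energy estimates carry these bounds back to the initial surface. By (14), the change is weakly $O(\varepsilon b)$.

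So $z$ obeys (30), divided by $m$ and with $h^R_*$ in place of $h^R$, up to a weak error $O(b^2)$. This is the equation of Gralla and Wald [4], now with a remainder bound for a single solution.

**Exact examples.** Hintz [9] constructs exact vacuum metrics containing a subextremal Kerr black hole of mass $\varepsilon M$. The hole follows a compact segment of a timelike geodesic, in any globally hyperbolic vacuum background with noncompact Cauchy surfaces. With Kerr in Boyer–Lindquist form at large distances, his expansions (Theorem 1.1 of Part I with the remarks after it, and Theorem 1.3 of Part III) give
$$h=\varepsilon h_1+O\big(\varepsilon^2r^{-2}+\varepsilon^2\ln(1/\varepsilon)\big),\qquad h_1=\frac{2M}r(dt^2+dr^2)+O(r).$$
These estimates persist under the derivatives $\partial_t$ and $r\partial_i$.

Adding $\pounds_{M\partial_r}g$ turns $h_1$ into $\frac{2M}r(dt^2+\delta_{ij}dx^idx^j)+O(r)$, for which $L$ is bounded. Let $\xi$ be the retarded solution of $\Box\xi=-L$, with the source cut off outside the tube. Energy estimates for its time derivatives, followed by elliptic estimates at fixed $t$, show that $\xi$ is bounded under $\partial_t$ and $r\partial_i$. Pulling the metric back by the flow of $\varepsilon(M\partial_r+\xi)$ then gives (1)–(3) with $b=\varepsilon\ln(1/\varepsilon)$. These exact black holes therefore obey Eq. (5) with an error $O(\varepsilon^2\ln^2\varepsilon)$.

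### 7.2 Prospects for a global solution

The theorem is an a priori estimate. It shows that the equation of motion holds for as long as (1)–(3) do, but it does not show that they persist. That is a stability problem for both the body and the background. The bound on four derivatives at $r\sim1$ also excludes bodies that radiate strongly at high frequency, as it should, since such bodies can recoil.

On long timescales, the Cauchy data in (4) are those of the exact field a few units earlier. I have not shown that they can be replaced with a tail integral over the whole inspiral. That would require long-time bounds for the Lorenz-gauge wave equation, which has growing gauge modes on a black hole background [20].

Finally, the error in (5) has the size of the second-order self-force and the quadrupole force, apart from logarithms. I therefore do not expect that its power can be improved without including them. An error bound for the second-order equation of Refs. [5, 6] remains open.
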